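\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Typical and prescribed reflection lengths]{Typical and prescribed reflection lengths in non-affine Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55, 20F65, 20P05}

\begin{document}

\begin{abstract}
Duszenko proved that reflection length is unbounded in every non-affine Coxeter group. We show that it is linear in the word length for all but an exponentially small proportion of the elements, and that it obeys a law of large numbers when the group is irreducible. This rests on a two-sided estimate for the number of elements of small reflection length. We also prove that every $n$-point metric space with integer distances, rescaled by $2^{(n-1)(n-2)/2}$, is realized exactly by reflection length in every non-affine Coxeter group.
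\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite. We write $\ell(w)$ for the word length of $w\in W$ and $\|w\|$ for its reflection length, the least number of conjugates of elements of $S$ with product $w$. Put
$$W_n=\{w\in W:\ell(w)=n\},\qquad \omega=\lim_{n\to\infty}|W_n|^{1/n}.$$
We call $W$ \emph{non-affine} if some irreducible factor of $W$ is neither spherical nor Euclidean. In this case $\omega>1$.

Answering a question of McCammond and Petersen \cite{MP}, Duszenko \cite{Dus} showed that reflection length is unbounded in every non-affine group. Later work concentrated on the powers of a single element \cite{DP}, \cite{Lot}, and Fournier-Facio, Lotz and Marquis \cite{FLM} characterized the elements $w$ for which $\|w^n\|$ is unbounded. Both \cite{Dus} and \cite{FLM} use quasimorphisms. For a typical element of length $n$ in a word-hyperbolic group, this method gives a lower bound of order $n/\log n$ and no more, by the work of Calegari and Maher \cite{CM}. Our main result determines the true order.

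\begin{theorem}
\label{main}
For any non-affine Coxeter group there is $\delta>0$ such that the proportion of $w\in W_n$ with $\|w\|\le\delta n$ tends to zero exponentially fast. If $W$ is also irreducible, then there is $\kappa>0$ such that for every $\epsilon>0$ the proportion of $w\in W_n$ with
$$\bigl|\,\|w\|-\kappa n\bigr|>\epsilon n$$
tends to zero exponentially fast.
\end{theorem}

The closest earlier statement is the law of large numbers of Gadgil and Krishnapur \cite{GK} for the conjugation-invariant norm of a random word in a free group.

The first step of the proof is an estimate for
$$N(n,k)=|\{w\in W:\ell(w)\le n,\ \|w\|\le k\}|.$$

\begin{theorem}
\label{count}
For any non-affine Coxeter group there are $c,C>0$ such that for all $1\le k\le n$
$$c^k\Bigl(\frac nk\Bigr)^{k-1}\omega^{n/2}\le N(n,k)\le\Bigl(\frac{2n}k\Bigr)^{Ck}\omega^{n/2}.$$
\end{theorem}

Thus the elements of reflection length $o(n)$ have exactly half the growth exponent of the group. Since $N(n,k)$ is monotone in $k$, it also follows that for large $n$ the quantity $\log(N(n,k)/\omega^{n/2})$ has order $k\log(2n/k)$ in the whole range $2\le k\le n$.

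Duszenko's theorem says that the bi-invariant distance $\|x^{-1}y\|$ between two elements can be any positive integer. In this form it is the case $n=2$ of our next result.

\begin{theorem}
\label{metric}
Let $W$ be a non-affine Coxeter group and let $d$ be an integer-valued metric on $\{1,\ldots,n\}$. Then there are $w_1,\ldots,w_n\in W$ such that
$$\|w_i^{-1}w_j\|=2^{(n-1)(n-2)/2}\,d(i,j)\qquad\mbox{for all }i,j.$$
More generally, the vertex set of a finite connected graph with first Betti number $b$ embeds in $W$ so that all distances are multiplied by exactly $2^b$.
\end{theorem}

The factor depends neither on $W$ nor on the distances. In particular, a finite metric space is similar to a subset of $W$ if and only if the ratios of its non-zero distances are rational. The proof takes place in the free Coxeter group $U$ of countably infinite rank, that is, the free product of countably many groups of order two. It is transferred to $W$ by the following result.

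\begin{theorem}
\label{free}
For any non-affine Coxeter group $W$ there is a homomorphism $U\to W$ which preserves the reflection length of every element.
\end{theorem}

Earlier, Brandenbursky, Gal, K\k{e}dra and Marcinkowski \cite{BGKM} embedded ${\mathbb Z}^n$ quasi-isometrically into bi-invariant word metrics by means of quasimorphisms. They also embedded locally finite trees and the infinite cube isometrically into a free group with such a metric.

Theorem \ref{count} is proved in Section \ref{sectioncount}, by combining Dyer's description of reflection length with the rapid decay property. Section \ref{sectionlln} deduces Theorem \ref{main}. In Section \ref{sectionfree} we combine Dyer's description with $\ell^1$-valued quasi-cocycles and obtain Theorem \ref{free}. Section \ref{sectionmetric} proves Theorem \ref{metric}, starting from a tree and closing one cycle at a time. For standard facts on Coxeter groups see \cite{Dav}.

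\section{Elements of small reflection length}
\label{sectioncount}

\begin{proposition}[Dyer \cite{Dye}]
\label{deletion}
For any word in $S$ representing $w$, the number $\|w\|$ is the least number of letters whose deletion leaves a word representing $1$.
\end{proposition}

Dyer states this for reduced words, and the general case follows. Indeed, deleting a letter multiplies $w$ by a reflection. Conversely, for $w\ne1$ the reduced case gives a reflection $t$ with $\ell(wt)<\ell(w)$ and $\|wt\|=\|w\|-1$. By the strong exchange condition, $wt$ arises from any word for $w$ by deleting one letter, and we conclude by induction. One consequence is that the inclusion of a special subgroup preserves reflection length.

A \emph{reduced path} is a geodesic in the Cayley graph of $(W,S)$. Parts (1) and (2) below are versions of Yang's extension lemma and growth estimate \cite{Yan}; see also \cite{CG} for Coxeter groups. We prove them in the form we need.

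\begin{proposition}
\label{extension}
Let $W$ be irreducible and non-affine. There are constants $K,C$ and a finite set $\Phi\subset W$ such that:
\begin{enumerate}
\item For all $u,v\in W$ there is $f\in\Phi$ such that every reduced path from $1$ to an element within word distance $K$ of $ufv$ passes within word distance $K$ of $u$.
\item $\omega^m\le|W_m|\le C\omega^m$ for all $m$.
\item For every $m$ there are at least $\omega^m/C$ reflections $t$ with $|\ell(t)-2m|\le C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $W$ with the vertex set of the Davis complex $X$, a proper CAT(0) space with edges of length $1$. Its walls are convex, form a locally finite family, and bound convex half-spaces. The word distance between two vertices is the number of walls separating them.

By \cite{CF}, Section 4, there are rank one elements $h_1,h_2\in W$ whose axes $A_1,A_2$ have no common endpoint. Let $\pi_i:X\to A_i$ be the nearest point projection. Identify $A_i$ with ${\mathbb R}$ so that $\pi_i(1)=0$ and $h_i$ translates in the positive direction. Rank one axes are contracting \cite{BF}: there is $D$ such that if $|\pi_i(x)-\pi_i(y)|\ge D$, then the segment $[x,y]$ passes within $D$ of both $\pi_i(x)$ and $\pi_i(y)$.

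There is $E$ such that $\min_i|\pi_i(x)|\le E$ for all $x\in X$. Otherwise some segments $[1,x_n]$ would converge to a ray asymptotic to both axes. We claim that for some $K$ the following holds:
\begin{itemize}
\item[$(*)$] If $x,y\in W$ satisfy $|\pi_i(x)|\le E$ and $\pi_i(y)\ge E+2D+1$, then every reduced path from $x$ to $y$ contains a vertex $z$ with $\ell(z)\le K$.
\end{itemize}
Take a vertex $z$ of the path with $\pi_i(z)\in[E+D,E+D+1]$, and consider a wall separating $z$ from $1$. The path crosses it at most once, so the half-space containing $z$ contains $[x,z]$ or $[z,y]$. Hence this half-space contains a point within $D$ of $\pi_i(z)$, and the wall meets a fixed ball around $1$. Only finitely many walls do so, which proves $(*)$.

(1) Choose $M$ so that both $h_i^M$ translate by at least $2E+2D+1+K$. Given $u,v$, pick $i$ with $|\pi_i(u^{-1})|\le E$ and let $j$ be the other index. If $|\pi_i(v)|\le E$, put $f'=1$. Otherwise $|\pi_j(v)|\le E$, so $\pi_j(h_j^Mv)>E$, and we put $f'=h_j^M$. In both cases $|\pi_i(f'v)|\le E$. Let $f=h_i^Mf'$. Then $(*)$ applies to $x=u^{-1}$ and any $y$ within word distance $K$ of $fv$. Translating by $u$ gives (1).

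(2) The lower bound holds because $|W_m|$ is submultiplicative. A reduced path starting at $1$ passes within $K$ of boundedly many elements of $W_m$. Hence $(u,v)\mapsto ufv$ is at most $C'$-to-one on $W_m\times W$, with $C'$ independent of $m$. Put $K'=\max_{f\in\Phi}\ell(f)$. By iteration, the ball of radius $r(m+K')$ has at least $(|W_m|/C')^r$ elements. Letting $r\to\infty$ gives $|W_m|\le C'\omega^{m+K'}$.

(3) Take a wall $P_i$ strictly separating two distant points of $A_i$. The distance to $P_i$ is a convex function on $A_i$ with non-empty bounded zero set, so it tends to infinity in both directions. By contraction and the convexity of $P_i$, the set $\pi_i(P_i)$ is bounded. Translating by a power of $h_i$, we may assume that $\pi_i\ge E+2D+2$ on $P_i$. Let $r_i$ be the reflection in $P_i$.

To $u\in W_m$ assign $t=ur_iu^{-1}$, where $|\pi_i(u^{-1})|\le E$. By $(*)$, every reduced path from $1$ to an endpoint of an edge crossing the wall of $t$ passes within $K$ of $u$. So boundedly many $u$ give the same $t$, and $2(m-K)\le\ell(t)\le2m+\ell(r_i)$. Now apply (2).
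\end{proof}

Given $z_1,\ldots,z_k\in W$, define their \emph{chain} by $w_0=1$ and $w_j=w_{j-1}f_jz_j$, with $f_j\in\Phi$ supplied by part (1). By downward induction, any reduced path from $1$ to $w_k$ passes, in this order, through vertices $p_0,\ldots,p_k=w_k$ such that
\begin{equation}
\label{chain}
\ell(w_j^{-1}p_j)\le K\qquad(0\le j\le k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{count}]
\emph{Upper bound.} Coxeter groups have the rapid decay property (\cite{CR}, using \cite{NR}): if a function $\chi$ on $W$ is supported in the ball of radius $m$, then convolution with $\chi$ on $\ell^2(W)$ has norm at most $\|\chi\|_2$ times a fixed polynomial in $m$. The growth series of $W$ is rational, so $|W_m|$ is at most $\omega^m$ times a polynomial. Hence, for some constant $a$, convolution with the indicator function $\chi_m$ of $W_m$ has norm at most $a(1+m)^a\omega^{m/2}$.

Let $\ell(w)\le n$ and $\|w\|\le k$. By Proposition \ref{deletion},
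$$w=u_0s_1u_1\cdots s_ku_k,\qquad s_i\in S\cup\{1\},\qquad u_0u_1\cdots u_k=1,\qquad\sum\ell(u_i)\le n.$$
The number of such tuples $(u_i)$ with given lengths $m_i$ is $(\chi_{m_0}*\cdots*\chi_{m_k})(1)$, which is at most the product of the operator norms. Using the inequality of arithmetic and geometric means, we get
$$N(n,k)\le(|S|+1)^k\binom{n+k+1}{k+1}a^{k+1}\Bigl(1+\frac n{k+1}\Bigr)^{a(k+1)}\omega^{n/2}.$$
The binomial coefficient is at most $(2en/k)^{k+1}$ and $2n/k\ge2$, so the bound follows.

\emph{Lower bound.} Passing to an irreducible factor with growth rate $\omega$, we may assume that $W$ is irreducible. Below, $c$ denotes various positive constants depending only on $W$. Proposition \ref{extension}(3) gives $N(n,1)\ge c\,\omega^{n/2}$, which suffices when $n/k$ is below any fixed threshold. So assume that $n/k$ is large. Let $K_1$ be an integer exceeding both the constant $C$ of that proposition and $2\max_{f\in\Phi}\ell(f)$. Put
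$$\sigma=\lfloor n/2\rfloor-K_1k,\qquad L=\frac{\sigma}{1.1\,k}\ge\frac n{3k}.$$

Call a reflection \emph{isolated} if no other reflection lies within word distance $L/2$ of it. For $g\ne1$, all reflections $t$ such that $tg$ is a reflection lie in one dihedral reflection subgroup (\cite{Dye91}, Section 3). Length in a reflection subgroup is at most length in $W$, so at most $3L+1$ of these reflections have $\ell(t)\le3L$. Therefore only $O(L\omega^{L/2})$ reflections of length at most $3L$ fail to be isolated. For each integer $m\in[L,1.2L]$, the set $T_m$ of isolated reflections with $|\ell(t)-2m|\le K_1$ thus has at least $c\,\omega^m$ elements.

There are at least $(L/20)^{k-1}$ integer tuples $(m_1,\ldots,m_k)$ with entries in $[L,1.2L]$ and sum $\sigma$. Indeed, take one whose entries are within $1$ of $1.1L$, and add $b_j-b_{j-1}$ to its $j$-th entry, where $b_0=b_k=0$ and $0\le b_j\le L/20$. Each reflection lies in boundedly many sets $T_m$. So we obtain at least $c^kL^{k-1}\omega^{n/2}$ distinct tuples $(t_1,\ldots,t_k)$ with $t_j\in T_{m_j}$.

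Form the chain of such a tuple and put $w=w_k(f_1\cdots f_k)^{-1}$. Then $w$ is a product of $k$ reflections, and $\ell(w)\le2\sigma+2K_1k\le n$. Fix a reduced path from $1$ to each element of $W$, and choose the vertices $p_j$ of (\ref{chain}) on the path to $w_k$. The elements $f_j$ and $w_j^{-1}p_j$ can be chosen in at most $c^{-k}$ ways, so it suffices to show that together with $w$ they determine the tuple.

Suppose that two tuples give the same data and agree before the $j$-th place. They have the same $w_k$ and the same $p_{j-1}$. Their vertices $p_j,p_j'$ both follow $p_{j-1}$ on one reduced path, at distances between $2L-O(1)$ and $2.4L+O(1)$ from it. Hence $\ell(t_jt_j')\le0.4L+O(1)\le L/2$. Since $t_j$ is isolated, $t_j=t_j'$.
\end{proof}

\section{The law of large numbers}
\label{sectionlln}

Let $W$ be irreducible and non-affine. The \emph{normal form} of an element is its lexicographically first reduced word. Subwords of normal forms are normal forms. By Brink and Howlett \cite{BH}, the normal forms are the labels of the paths from the initial state in a finite deterministic automaton, all of whose states may be assumed reachable. Thus every path in the automaton spells a normal form, and every element is spelled by boundedly many paths.

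A \emph{component} is a strongly connected component of the automaton. Its adjacency matrix has spectral radius at most $\omega$, and we call the component \emph{maximal} if equality holds. Maximal components exist. No path leads from one maximal component to another. Otherwise the ball of radius $n$ would contain at least a constant times $n\omega^n$ elements, contrary to Proposition \ref{extension}(2). As in \cite{CalFuj}, we first treat each maximal component separately and then compare them.

\begin{proposition}
\label{component}
For every maximal component ${\mathcal C}$ there is a number $\kappa_{\mathcal C}$ with the following property. For each $\epsilon>0$ there is $\theta<\omega$ such that only $O(\theta^n)$ paths of length $n$ in ${\mathcal C}$ spell an element $w$ with $|\,\|w\|-\kappa_{\mathcal C}n|>\epsilon n$.
\end{proposition}

\begin{proof}
Consider the stationary Markov chain of maximal entropy on ${\mathcal C}$. It gives each path of length $n$ a probability comparable to $\omega^{-n}$. Let $Y_n$ be the reflection length of the element spelled by the first $n$ steps. The expectations ${\mathbb E}Y_n$ are subadditive, so ${\mathbb E}Y_n/n$ has a limit $\kappa_{\mathcal C}$.

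Two copies of the chain started at different states can be coupled as follows. Run the first until it reaches the starting state of the second, at time $\tau$, and let the second copy the steps that the first makes afterwards. For any given length, the two resulting words differ by at most $2\tau$ insertions and deletions. Each of these changes reflection length by one, whatever common prefix precedes the words. Also ${\mathbb E}\tau$ is bounded. Therefore the martingale obtained from $Y_n$ by revealing the starting state and then the steps has increments bounded independently of $n$. Azuma's inequality finishes the proof.
\end{proof}

Fix $\epsilon>0$. Call $w$ \emph{good} if, whenever it is spelled by a path inside a component ${\mathcal C}$, that component is maximal and $|\,\|w\|-\kappa_{\mathcal C}\ell(w)|\le\epsilon\ell(w)$. By Proposition \ref{component}, all but $O(\theta^n)$ elements of $W_n$ are good, for some $\theta<\omega$.

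\begin{proposition}
\label{equal}
All the numbers $\kappa_{\mathcal C}$ are equal.
\end{proposition}

\begin{proof}
Let ${\mathcal C}_1,{\mathcal C}_2$ be maximal components and let $B$ be the ball of radius $K+\max_{f\in\Phi}\ell(f)$. At least a constant times $\omega^n$ elements of $W_n$ are spelled inside ${\mathcal C}_i$. So for large $n$ there is such an element $z_i$ for which all elements of $Bz_iB$ are good.

Let $r$ be the number of components, and form the chain of the sequence $z_1,z_2,z_1,z_2,\ldots$ with $2r$ terms. By (\ref{chain}), the normal form of $w_{2r}$ contains $2r$ consecutive subwords which represent elements of $Bz_1B$ and $Bz_2B$ alternately. Its path in the automaton changes component at most $r-1$ times. Hence two consecutive subwords are spelled inside one component ${\mathcal C}$.

These subwords are good, so ${\mathcal C}$ is maximal. Their lengths and reflection lengths differ from those of $z_1,z_2$ by a bounded amount. Thus $|\kappa_{\mathcal C}-\kappa_{{\mathcal C}_i}|\le2\epsilon+O(1/n)$ for $i=1,2$. Letting $n\to\infty$ and then $\epsilon\to0$ gives $\kappa_{{\mathcal C}_1}=\kappa_{{\mathcal C}_2}$.
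\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W$ be any non-affine group and choose $\delta\in(0,1)$ with $(2/\delta)^{C\delta}<\omega^{1/4}$, where $C$ comes from Theorem \ref{count}. Then $N(n,\lceil\delta n\rceil)\le\omega^{3n/4}$ for large $n$, whereas $|W_n|\ge\omega^n$. This is the first assertion.

Now let $W$ be irreducible and let $\kappa$ be the common value from Proposition \ref{equal}. By Proposition \ref{extension}(2), the number of normal forms of length $n$ with a subword of length at least $\epsilon n$ which is not good is $O(n^2\omega^n(\theta/\omega)^{\epsilon n})$.

Consider any other $w\in W_n$. Its normal form consists of at most $r$ subwords spelled inside distinct components, separated by single letters. At most one of these components is maximal, and the subwords in the others are shorter than $\epsilon n$. So, for small $\epsilon$ and large $n$, all but $r\epsilon n+r$ letters lie in one good subword spelled inside a maximal component. Since $0\le\kappa\le1$, we get
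$$\bigl|\,\|w\|-\kappa n\bigr|\le\epsilon n+2(r\epsilon n+r).$$
As $\epsilon$ is arbitrary, this is the required estimate. The first assertion gives $\kappa\ge\delta>0$.
\end{proof}

\section{Free Coxeter subgroups}
\label{sectionfree}

Let a group $G$ act by linear isometries on an $\ell^1$-space. A map $\varphi$ from $G$ to this space is a \emph{quasi-cocycle} of defect at most $D$ if $\|\varphi(xy)-\varphi(x)-x\varphi(y)\|_1\le D$ for all $x,y$. It is \emph{antisymmetric} if $\varphi(x^{-1})=-x^{-1}\varphi(x)$. Whenever $z_1\cdots z_p=1$, we have
\begin{equation}
\label{loop}
\Bigl\|\sum_{i=1}^pz_1\cdots z_{i-1}\,\varphi(z_i)\Bigr\|_1\le pD.
\end{equation}

We use a vector-valued version of Brooks' counting construction. Let $G$ be a free group or a free Coxeter group, so that its Cayley graph is a tree, and let $(v_j)_{j\in J}$ be non-empty reduced words. The segment from $y$ to $yv_j$ has \emph{weight} $\delta_{(y,j)}\in\ell^1(G\times J)$, and the reversed segment has the opposite weight. Let $\varphi(x)$ be the sum of the weights of all occurrences of the words $v_j^{\pm1}$ along $[1,x]$. This map is antisymmetric. On the three sides of a tripod all weights cancel, except those of occurrences with the center in their interior. So if a vertex of a geodesic is always interior to at most $q$ occurrences, then $\varphi$ has defect at most $3q$.

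Now let $(v_j)_{j\in J}$ be elements of any Coxeter group $G$. Consider a word $w$ in the generators, in which some disjoint subwords representing elements $v_j^{\pm1}$ have been designated as \emph{markers}. A \emph{splitting} of $w$ is a decomposition
$$w=P\,v_j^{\pm1}\,Q\,v_j^{\mp1}\,P'$$
along two markers. It produces the two words $PP'$ and $Q$. Since $w$ is the product of a conjugate of $Q$ and $PP'$, we have $\|w\|\le\|PP'\|+\|Q\|$. The splitting is \emph{tight} if equality holds.

Delete $\|w\|$ letters from $w$ as in Proposition \ref{deletion}. What remains is a loop in the Cayley graph. A marker is \emph{intact} if it has lost no letter. It then runs along the loop from some $y$ to $yv_j$, or from $yv_j$ to $y$, and we give it the weight $\delta_{(y,j)}$ or $-\delta_{(y,j)}$ accordingly.

\begin{proposition}
\label{splitting}
If $w$ has no tight splitting, then the $\ell^1$-norm of the total weight of the intact markers equals their number.
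\end{proposition}

\begin{proof}
Otherwise two intact markers have opposite weights. Split $w$ along them. The later one starts at the vertex where the earlier one ends, so the deletions make $Q$ trivial. Then they also make $PP'$ trivial. Hence $\|PP'\|+\|Q\|\le\|w\|$, and the splitting is tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
As in \cite{Dus}, we replace $W$ by a minimal non-affine special subgroup. It is a lattice in the isometry group of a real hyperbolic space of dimension at least two (\cite{Dus}, Proposition 2.1). So it is non-elementary and has no non-trivial finite normal subgroup. By \cite{DGO}, Theorems 6.8 and 6.14, such a group contains a hyperbolically embedded free subgroup $F=\langle a,b\rangle$ of rank two. We need only the following consequence, due to Hull and Osin (\cite{HO}, Theorem 1.4): every antisymmetric quasi-cocycle on $F$ with values in a normed $W$-module extends to a quasi-cocycle on $W$.

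Let $v_j=a^2b^jab$ for $j\ge1$. The subword $a^2$ appears in $v_j$ only at the beginning, and $v_j$ ends in $b$. So distinct occurrences of the words $v_j^{\pm1}$ in a reduced word never overlap. The counting construction therefore gives a quasi-cocycle on $F$. Extend it to a quasi-cocycle $\varphi:W\to\ell^1(W\times{\mathbb N})$, and let $D$ be its defect.

Fix $s\in S$ and words in $S$ for $a^{\pm1},b^{\pm1}$. Let $D'$ be the maximum of $\|\varphi\|_1$ on $s$ and on all subsequences of these four words. Choose an integer $L$ with $2L-1>5D+2D'$, and for $i\ge0$ put
$$u_i=v_{iL+1}v_{iL+2}\cdots v_{iL+L},\qquad r_i=u_isu_i^{-1}.$$
Let $\psi:U\to W$ send the generators to the reflections $r_i$. Clearly $\|\psi(x)\|\le\|x\|$.

We claim that every word $w=r_{i_1}\cdots r_{i_n}$ with $n\ge1$, spelled in $S$ and with its $2nL$ subwords $v_j^{\pm1}$ as markers, has a tight splitting. Delete $\|w\|\le n$ letters to make it trivial. At least $(2L-1)n$ markers are intact. Cut the resulting loop into factors of two kinds. Those of the first kind are what is left of the $n$ central letters $s$ and of the damaged letters $a^{\pm1},b^{\pm1}$; there are at most $2n$ of them. Those of the second kind are the maximal undamaged subwords of the words $u_i^{\pm1}$; there are at most $3n$ of them.

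In (\ref{loop}), the factors of the second kind contribute exactly the total weight of the intact markers. This weight therefore has norm at most $(5D+2D')n<(2L-1)n$. The claim follows from Proposition \ref{splitting}.

We now prove $\|\psi(x)\|\ge\|x\|$ by induction on $\ell(x)$. Spell $\psi(x)$ from the reduced word for $x\ne1$ and take a tight splitting. Its two markers occupy corresponding places in some $u_i$ and some $u_i^{-1}$. Let $t$ be the generator of $U$ sent to $r_i$. If both markers lie in one copy of $r_i$, then $x=x_1tx_2$ and
$$\|\psi(x)\|=\|\psi(x_1x_2)\|+1=\|x_1x_2\|+1\ge\|x\|.$$
Otherwise $x=x_1tx_2tx_3$, and the two words produced represent $\psi(x_1x_3)$ and a conjugate of $\psi(x_2)$. Then $\|\psi(x)\|=\|x_1x_3\|+\|x_2\|\ge\|x\|$.
\end{proof}

\section{Prescribed distances}
\label{sectionmetric}

We work in $U$ and identify its elements with reduced words. Suppose that $x$ maps the vertices of a graph to $U$ and that we wish to glue two vertices $p,p'$. With $g=x(p')^{-1}x(p)$, the map
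$$y(v)=x(v)\,g^Nx(v)^{-1}$$
takes the same value at $p$ and $p'$, and it at most doubles distances. The task is to rule out all other shortcuts. The use of high powers goes back to Baumslag \cite{Bau}, and the low cost of shifting a word was exploited for edit distance by Khot and Naor \cite{KN}.

Call a non-empty word $g$ \emph{primitive} if $g^2$ is reduced and $g$ is not a concatenation of several copies of a shorter word. Call it \emph{chiral} if it is not conjugate to $g^{-1}$. If $g$ is primitive and chiral, then $g$ occurs in a positive power of $g$ only at the obvious places, and $g^{-1}$ does not occur there at all.

A primitive word with $\|g\|\ge3$ is chiral. Indeed, if $hgh^{-1}=g^{-1}$, then $h$ and $hg$ reverse the axis of $g$ in the Cayley tree. Since $U$ acts freely on the vertices, each of them inverts an edge and so is a reflection. This gives $\|g\|\le2$.

\begin{proposition}
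\label{separation}
Let $g$ be primitive and chiral, let $A\ge1$, and let $c_1,\ldots,c_{2m}\in U$ satisfy $\ell(c_i)\le A\ell(g)$ and $\|c_i\|\le B$. Suppose that $N>2m(B+1)(2A+40)$. Regard
$$w=g^{-N}c_1g^Nc_2\cdots g^{-N}c_{2m-1}g^Nc_{2m}$$
as a sequence of blocks $g^{\pm1}$ and $c_i$. Then there are disjoint subsequences $w_1,\ldots,w_t$ which together contain all the $c_i$ and satisfy $\|w\|=\sum\|w_j\|$, such that no $w_j$ contains two blocks $c_i$ with indices of different parity.
\end{proposition}

\begin{proof}
Use the blocks $g^{\pm1}$ as markers. Perform tight splittings, first on $w$ and then on the words produced, for as long as possible. Let $w_1,\ldots,w_t$ be the final words. Then $\sum\|w_j\|=\|w\|$. Also $\|w\|\le2mB$, because $w$ is a product of conjugates of the $c_i$.

Suppose that $w_j$ contains $r$ blocks $c_i$, and put $k=\|w_j\|$. We claim that it contains at most $(2A+40)(r+k)$ markers. It has no adjacent inverse markers, as these would give a tight splitting. In particular it is empty if $r+k=0$, so assume $r+k\ge1$.

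Let $\varphi$ be the counting quasi-cocycle of the single word $g^2$. Two occurrences of $g^2$ start at least $\ell(g)$ apart, and the same holds for $g^{-2}$. So $\varphi$ has defect at most $12$, and $\|\varphi(z)\|_1\le2\ell(z)/\ell(g)$. Delete $k$ letters to make $w_j$ trivial. The resulting loop consists of at most $r+k$ factors of length at most $A\ell(g)$, and at most $2(r+k)$ runs of intact markers of constant sign. The term of a run in (\ref{loop}) differs from the total weight of its markers by a vector of norm one. By Proposition \ref{splitting}, the number of intact markers is at most
$$12\cdot3(r+k)+2A(r+k)+2(r+k).$$
At most $k$ markers are not intact, and the claim follows. Summing over $j$, we see that fewer than $N$ markers survive in the words $w_j$.

The words $w_j$ and the removed pairs of markers form a non-crossing partition of the blocks of $w$, because each splitting refines one class in a non-crossing way. Suppose that $c_i$ and $c_{i'}$ lie in the same $w_j$. Then each removed pair has both or neither of its members between them in $w$. So the sum of the exponents of the markers between them has absolute value less than $N$. If $i-i'$ were odd, this sum would be $\pm N$.
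\end{proof}

Let $\Gamma$ be a finite connected simple graph with path metric $d$. For vertices $v_1,\ldots,v_{2m}$, let $\nu_\Gamma(v_1+\cdots+v_{2m})$ be the least number of edges in a $1$-chain over ${\mathbb Z}/2$ with boundary $v_1+\cdots+v_{2m}$. The function $\nu_\Gamma$ is subadditive, vanishes only at zero, and satisfies $\nu_\Gamma(u+v)=d(u,v)$. For a map $x$ from the vertices to $U$, write $x_{uv}=x(u)^{-1}x(v)$.

\begin{proposition}
\label{gluing}
Let $\Gamma$ have first Betti number $b$. There is an integer $C\ge1$ such that for every $n\ge1$ some map $x$ from the vertices of $\Gamma$ to $U$ satisfies:
\begin{enumerate}
\item $\|x_{uv}\|\le2^bd(u,v)$ for all $u,v$.
\item $\|x_{v_1v_2}x_{v_3v_4}\cdots x_{v_{2m-1}v_{2m}}\|\ge2^b\nu_\Gamma(v_1+\cdots+v_{2m})$ whenever $m\le n$.
\item If $d(u,v)\ge3$, then $x_{uv}$ is conjugate to a primitive word of length at least $\max_z\ell(x(z))/C$.
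\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $b$. If $\Gamma$ is a tree, label its edges by distinct generators, and let $x(v)$ be the label of the path from a fixed root to $v$. Then $x_{uv}$ is the label of $[u,v]$, which gives (1) and (3). In the abelianization of $U$ every reflection becomes a basis vector, and the product in (2) becomes a chain with boundary $v_1+\cdots+v_{2m}$. This gives (2).

Let $b\ge1$. Choose an edge lying on a cycle, detach it from one of its endpoints $p'$, and give it a new endpoint $p$. The resulting connected graph $\Gamma_0$ has first Betti number $b-1$. The vertices $p,p'$ are at distance at least $3$ in $\Gamma_0$, and gluing them gives back $\Gamma$. Let $C_0$ be the constant for $\Gamma_0$, and put
$$A=4C_0,\qquad e=A+2,\qquad B=2^{b-1}\,\mathrm{diam}\,\Gamma_0.$$
Given $n$, choose $N\ge13e$ with $N>2n(B+1)(2A+40)$. Only then choose a map $x$ for $\Gamma_0$, with $2n(N+1)$ in place of $n$.

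By (3), the reduced word for $x_{p'p}$ is $hgh^{-1}$, where $g$ is primitive and $\ell(h)\le\max_z\ell(x(z))\le C_0\ell(g)$. Replace each $x(v)$ by $x(v)h$. This preserves (1) and (2), and now
$$x_{p'p}=g,\qquad\ell(x(v))\le\tfrac12A\ell(g).$$
By (2) we have $\|g\|\ge3$, so $g$ is chiral. Put $y(v)=x(v)g^Nx(v)^{-1}$. Since $y(p)=y(p')$, this is a map on the vertices of $\Gamma$. We verify the three conditions for $y$, with $C=1$, lifting vertices to $\Gamma_0$ when necessary.

(1) The element $y_{uv}$ is conjugate to $g^{-N}cg^Nc^{-1}$, where $c=x_{uv}$. So $\|y_{uv}\|\le2\|x_{uv}\|$. Every edge of $\Gamma$ comes from an edge of $\Gamma_0$, and the triangle inequality gives (1).

(2) The product $y_{v_1v_2}\cdots y_{v_{2m-1}v_{2m}}$ is conjugate to the word $w$ of Proposition \ref{separation}, with $c_i=x_{v_iv_{i+1}}$ and $v_{2m+1}=v_1$. Each subsequence $w_j$ is a product of at most $2n(N+1)$ elements of the form $x_{uv}$, so condition (2) for $x$ applies to it. Projecting chains from $\Gamma_0$ to $\Gamma$ does not increase $\nu$ and kills $p+p'$. Hence
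$$\|w_j\|\ge2^{b-1}\nu_\Gamma\Bigl(\sum_{c_i\in w_j}(v_i+v_{i+1})\Bigr).$$
The sum of $v_i+v_{i+1}$ over the odd $i$ is $v_1+\cdots+v_{2m}$, and so is the sum over the even $i$. No $w_j$ involves both parities. By subadditivity,
$$\|w\|=\sum_j\|w_j\|\ge2\cdot2^{b-1}\nu_\Gamma(v_1+\cdots+v_{2m}).$$

(3) Let $u,v$ be distinct in $\Gamma$ and put $c=x_{uv}$. First, $c\notin\langle g\rangle$. Indeed, $c=g^j$ would force $|j|\le A$. Since $u+v+j(p+p')\ne0$, condition (2) for $x$ would then give $\|cg^{-j}\|>0$.

Let $\Lambda$ be the axis of $g$. The intersection $\Lambda\cap c\Lambda$ has length less than $2\ell(g)$. Otherwise it would contain a segment $[cg^i,cg^{i+1}]$. This segment spells $g$, so it would start at a power of $g$, giving $c\in\langle g\rangle$.

The subtree $[1,c]\cup c\Lambda$ therefore meets $\Lambda$ in a segment which contains $1$ and is shorter than $e\ell(g)$. So every geodesic from $g^{e+1}$ to this subtree passes through $g^e$. Symmetrically, every geodesic from $cg^{e+1}$ to $[1,c]\cup\Lambda$ passes through $cg^e$. This means that the word $g^{-1}\beta g$ is reduced, where $\beta$ is the reduced form of $g^{-e}cg^e$. In the same way $g\alpha g^{-1}$ is reduced, where $\alpha$ is the reduced form of $g^ec^{-1}g^{-e}$. Put $M=N-2e\ge11e$. Then $y_{uv}$ is conjugate to the cyclically reduced word
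$$z=g^M\alpha\,g^{-M}\beta.$$

From now on measure lengths in units of $\ell(g)$. The words $\alpha,\beta$ have length at most $3e$, so the length $T$ of $z$ lies in $[2M,2M+6e]$. All values of $y$ have length at most $N+A\le2M\le T$.

It remains to show that $z$ is primitive. Otherwise the cyclic word $z$ is invariant under a rotation by some $\rho\in[T/3,T/2]\subset[2M/3,M+3e]$. Let $g^M$ occupy the interval $[-M,0]$, so that $g^{-M}$ covers $[3e,M]$. The rotation moves the copy of $g$ at $[-3e-1,-3e]$ into $[3e,M]$. Thus $g$ occurs in a power of $g^{-1}$, which contradicts chirality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
Let $\Gamma$ be a finite connected graph. If it is simple, Proposition \ref{gluing} with $n=1$ gives $\|x_{uv}\|=2^bd(u,v)$ in $U$, and Theorem \ref{free} transfers this to $W$. If it is not simple, remove its $j$ loops and repeated edges, subdivide each remaining edge into $2^j$ edges, and apply the simple case.

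Given an integer-valued metric $d$ on $\{1,\ldots,n\}$, take the complete graph and subdivide the edge $ij$ into $d(i,j)$ edges. The path metric restricts to $d$, and the first Betti number is $(n-1)(n-2)/2$.
\end{proof}

\begin{remark}
{\rm
The factor $2$ for three points is optimal, since every triangle in $W$ has even perimeter. If $W$ is a free Coxeter group of finite rank, no single factor $\lambda$ serves all finite spaces. Indeed, consider points $a_i,b_j$ with $d(a_i,b_j)=1$ for $i\le j$ and all other non-zero distances equal to $2$. Embedding all these spaces with factor $\lambda$ would give the order property to the first-order formula $\|x^{-1}y\|\le\lambda$. This contradicts the stability of free products of stable groups, established in Sela's preprint \cite{Sel}.

We do not know the least possible factor for $n$ points. Nor have we determined the value of $\kappa$ in Theorem \ref{main}, or the exact power of $n$ in Theorem \ref{count} for fixed $k\ge2$.
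}
\end{remark}

\end{document}
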